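\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\dtv}{\mathrm{d}_\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Colour mixing with three colours for the kagome lattice, and down to Vizing's bound for line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-state anti-ferromagnetic Potts model on the kagome lattice is expected to be critical at zero temperature and disordered at all positive temperatures. We prove that at every positive temperature each of its Gibbs distributions is invariant under permutations of the colours, and that colour correlations decay exponentially. This holds for any number of colours on the line graph of any graph of bounded degree. On such a line graph the Glauber dynamics relaxes every colour observable in linear time.

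At zero temperature the model is a uniformly random proper edge colouring. Let the underlying graph have maximum degree $d$, and let there be at least $d+1$ colours, which is Vizing's bound. We show that the total colour correlation of an edge never exceeds its value on the $d$-regular tree. For bipartite graphs we show that colour correlations decay exponentially, uniformly in the temperature. The proofs use no computer. They do not control observables that are invariant under colour permutations, so uniqueness of the Gibbs distribution for three colours on the kagome lattice is left open.
\end{abstract}

\section{Introduction}

Salas and Sokal~\cite{SS} describe the expected behaviour of the $q$-state anti-ferromagnetic Potts model on a lattice in terms of a threshold $q_c$. For $q>q_c$ correlations should decay exponentially, uniformly down to zero temperature. For $q=q_c$ the only critical point should be at zero temperature. On the kagome lattice the predicted value is $q_c=3$~\cite{Baxter,HR,KH}. Salas and Sokal proved decay there for $q\geq6$, and Jalsenius~\cite{Jal} proved it for $q=5$ at zero temperature.

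In this paper we reach $q=3$ for correlations between colours, at every positive temperature. We use only the fact that the kagome lattice is a line graph, and the results hold in that generality. Section~\ref{sub:def} introduces the terminology, and Section~\ref{sec:results} contains the statements and a comparison with earlier work.

\subsection{Definitions and background}\label{sub:def}

Let $H=(V,E)$ be a finite or countable simple graph of maximum degree at most $d$, where $d\geq2$. The degree of $v\in V$ is $d_v$. We call the edges of $H$ \emph{sites}. Two sites are adjacent if they share a vertex. This defines the \emph{line graph} of $H$, and $\dist(e,f)$ is the distance between two sites in it. The kagome lattice is the line graph of the hexagonal lattice, so it has $d=3$. The checkerboard and pyrochlore lattices are the line graphs of the square and diamond lattices, and have $d=4$. In all three examples $H$ is bipartite.

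A \emph{colouring} $\sigma$ gives each site a colour from $\{1,\dots,q\}$, where $q\geq2$. Let $\beta>0$ be the inverse temperature and put $x=e^{-\beta}\in[0,1)$. For finite $H$, the \emph{Potts distribution} $\pi$ gives $\sigma$ probability $x^{m(\sigma)}/Z(H)$, where $m(\sigma)$ counts the adjacent pairs of sites with equal colours. Zero temperature is the case $x=0$, in which $\pi$ is uniform on the proper edge colourings of $H$. By Vizing's theorem such colourings exist if $q\geq d+1$.

Now let $x>0$. A \emph{region} is a finite set $R$ of sites, and a \emph{boundary colouring} $\mathcal B$ is a colouring of $E\setminus R$. The distribution $\pi_{\mathcal B}$ on colourings of $R$ is defined as above, with $m$ counting the pairs that meet $R$. Its marginal on $S\subseteq R$ is $\pi_{\mathcal B,S}$. A \emph{Gibbs distribution} is a distribution on colourings of $E$ whose conditional distribution on each region, given the colouring $\mathcal B$ of the rest, is $\pi_{\mathcal B}$.

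A permutation $\rho$ of the colours acts on colourings and on distributions. A function of the colouring is \emph{colour-blind} if it is invariant under all these permutations.

\begin{definition}[Colour observable]
A \emph{colour observable} on a finite set $S$ of sites is a real function $F$ of the colours in $S$ such that $\sum_\rho F(\rho\sigma)=0$ for every $\sigma$.
\end{definition}

Every function of finitely many sites is the sum of a colour-blind function and a colour observable. The function $\one[\sigma_e=a]-1/q$ is a colour observable. So are the magnetisation at any wave vector, including the $\sqrt3\times\sqrt3$ order parameter of the kagome lattice, and the chirality of a triangle.

\begin{definition}[Colour mixing]
The model has \emph{colour mixing} if there are constants $C$ and $\theta<1$ such that, for all regions $S\subseteq R$, all boundary colourings $\mathcal B$ and all permutations $\rho$,
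$$
\dtv(\pi_{\mathcal B,S},\,\rho\pi_{\mathcal B,S})\leq C|S|\,\theta^{\dist(S,E\setminus R)}.
$$
\end{definition}

Here $\dtv$ is the total variation distance. Since $\rho\pi_{\mathcal B}=\pi_{\rho\mathcal B}$, colour mixing says that renaming the colours on the entire boundary has an exponentially small effect far inside the region.

\begin{definition}[Glauber dynamics]
Let $H$ be finite and $x>0$. In one step the \emph{Glauber dynamics} picks a uniformly random site and redraws its colour from $\pi$, conditioned on the colours of all other sites. We write $P$ for its transition matrix.
\end{definition}

\section{The results and related work}\label{sec:results}

\begin{theorem}\label{thm:kagome}
Consider the three-state anti-ferromagnetic Potts model on the kagome lattice, with $\beta<\infty$. Every Gibbs distribution is invariant under permutations of the colours and satisfies
$$
\bigl|\Pr[\sigma_e=\sigma_f]-\tfrac13\bigr|\leq2\,(1-e^{-2\beta})^{\dist(e,f)}
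$$
for all sites $e,f$.
\end{theorem}

Thus there is no magnetic order at any positive temperature, and the correlation length is at most $e^{2\beta}$. This is the case $d=q=3$ of the next theorem.

\begin{theorem}\label{thm:positive}
Let $H$ have maximum degree at most $d$, let $q\geq2$ and let $x>0$. The model has colour mixing with $C=2(q-1)$ and $\theta=1-x^{d-1}$. Every Gibbs distribution is invariant under permutations of the colours and satisfies
$$
\bigl|\Pr[\sigma_e=\sigma_f]-1/q\bigr|\leq2\theta^{\dist(e,f)},\qquad
|\E[FG]|\leq4(q-1)|S|\,\theta^r\,\|F\|_\infty\|G\|_\infty .
$$
Here $F$ is any colour observable on $S$, and $G$ is any bounded function of the sites at distance at least $r\geq1$ from $S$.
\end{theorem}

The rate $\theta$ tends to $1$ as the temperature tends to zero. With $d+1$ colours we obtain bounds that do not depend on the temperature.

\begin{theorem}\label{thm:vizing}
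Let $H$ be finite with maximum degree at most $d$, let $q\geq d+1$ and let $x\in[0,1)$.
\begin{itemize}
\item[(a)] For every site $e$,
$$
\sum_{f\in E}\Bigl|\Pr[\sigma_e=\sigma_f]-\frac1q\Bigr|\leq\frac{q-1}{q}\cdot\frac{q+d-2}{q-d}.
$$
\item[(b)] Suppose that $H$ is bipartite, and put $\kappa=(d-1)/(q-1)$. Let $F$ be a colour observable on $S$, and let $G$ be a function of the colours in a set $S'$ disjoint from $S$. Then
$$
|\E[FG]|\leq8q^2|S||S'|\,\kappa^{\dist(S,S')}\,\|F\|_\infty\|G\|_\infty .
$$
\end{itemize}
\end{theorem}

Part (a) is exact on the $d$-regular tree at $x=0$ with free boundary. There $2(d-1)^r$ sites lie at distance $r\geq1$ from $e$, and each contributes $(1-1/q)(q-1)^{-r}$ to the sum. The same computation shows that the sum diverges for $q=d$.

Part (b) passes to infinite-volume limits taken with free boundary or along bipartite tori. It gives exponential decay for $q\geq4$ on the kagome lattice, and for $q\geq5$ on the checkerboard and pyrochlore lattices. For colour correlations on the kagome lattice, Theorems~\ref{thm:kagome} and~\ref{thm:vizing} together cover every case with $q\geq3$ in which exponential decay is predicted.

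\begin{theorem}\label{thm:glauber}
Let $q\geq2$ and $x>0$. There is $c=c(d,q,x)>0$ such that, for every graph $H$ with $n$ edges and maximum degree at most $d$, every colour observable $F$ on $E$ and every $t\geq0$,
$$
\|P^tF\|_{L^2(\pi)}\leq(1-c/n)^t\,\|F\|_{L^2(\pi)} .
$$
\end{theorem}

When $H$ has no short cycles we also obtain colour-blind information. Let $Z_k$ be the value of $Z(H)$ when $H$ is a star with $k$ edges, with $Z_0=1$.

\begin{corollary}\label{cor:trees}
\begin{itemize}
\item[(a)] If $H$ is a tree of bounded degree, the Gibbs distribution is unique for all $q\geq2$ and all $x>0$.
\item[(b)] Let $H$ be finite with girth at least $\ell$. Put $\epsilon=2\theta^\ell$ if $x>0$, or $\epsilon=\kappa^\ell$ if $H$ is bipartite and $q\geq d+1$. If $\epsilon\leq1/(2q)$, then
$$
\Bigl|\log Z(H)-\sum_{v\in V}\log Z_{d_v}+|E|\log q\Bigr|\leq2q\epsilon|E| .
$$
\end{itemize}
\end{corollary}

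These results fall short of the full prediction of Salas and Sokal. We do not prove strong spatial mixing or a bound on the mixing time, and we prove uniqueness only when $H$ is a tree. On the kagome lattice with three colours, our theorems leave open the coexistence of Gibbs distributions that differ in a colour-blind quantity, such as a modulated energy density.

We now compare with earlier work. Dobrushin's criterion gives exponential decay on a line graph for $q>4d-4$~\cite{SS}. The improvements to $q\geq6$~\cite{SS} and $q=5$~\cite{Jal} on the kagome lattice are computer assisted. For edge colourings of general graphs, Chen, Wang, Zhang and Zhang~\cite{CWZZ} proved coupling independence for $q\geq3d$. Haqi~\cite{Haqi} recently proved optimal mixing of the Glauber dynamics for $q\geq2d+3$; see also Li and Oveis Gharan~\cite{LO}. These results apply to all observables, but they need more than $2d$ colours. For Vizing's number of colours, rapid mixing is known when $H$ is a tree~\cite{DHP}. At zero temperature, weak spatial mixing on trees holds only for $q\geq2d-1$~\cite{CWZZ}, so Theorem~\ref{thm:vizing} cannot be extended to arbitrary boundary colourings. Corollary~\ref{cor:trees}(a) shows that this obstruction disappears at any positive temperature.

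The work closest to Theorems~\ref{thm:positive} and~\ref{thm:glauber} concerns $q=2$. Dyer, Heinrich, Jerrum and M\"uller~\cite{DHJM} proved rapid mixing for the anti-ferromagnetic Ising model on line graphs, using McQuillan's winding method~\cite{McQ}. Zero-freeness and optimal mixing were obtained in~\cite{BCR,CLV}, in the spirit of the Heilmann--Lieb theorem. Our route from two colours to $q$ colours is to fix the positions of all colours but two. This is the embedding of Wang, Swendsen and Koteck\'y~\cite{WSK}, and our chains play the part of the paths in the winding method. We give direct proofs rather than quote the Ising results. The proofs rest on a representation that treats all colours and temperatures at once (Section~\ref{sec:framework}). Theorem~\ref{thm:vizing} needs a further ingredient, a linear identity between correlations and the ends of Kempe chains (Lemma~\ref{lem:identity}).

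\section{The framework}\label{sec:framework}

We write the Potts model as a mixture of proper edge colourings of graphs obtained by splitting the vertices of $H$. The splitting uses the following form of a classical theorem of Laguerre.

\begin{lemma}\label{lem:labels}
For each $x\in[0,1)$ there is a probability distribution $(\alpha_i)_{i\geq1}$ such that, for every $k$, the probability that $k$ independent samples from it are distinct is $x^{k(k-1)/2}$.
\end{lemma}

\begin{proof}
For $x=0$ take a point mass. For $x>0$ consider the entire function
$$
\Phi(z)=\sum_{k\geq0}x^{k(k-1)/2}\,\frac{z^k}{k!}.
$$
Let $p$ be a polynomial of degree $N$ with positive coefficients and real zeros, and let $0<\delta<\pi/(2N)$. For non-real $z$ the numbers $p(e^{i\delta}z)$ and $p(e^{-i\delta}z)$ have different moduli. Their average therefore has only real zeros. It is obtained from $p$ by multiplying the coefficient of $z^k$ by $\cos k\delta>0$.

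Repeat this operation $j$ times, with $j\to\infty$ and $j\delta^2=-\log x$, and then rescale $z$. In the limit the coefficient of $z^k$ is multiplied by $x^{k(k-1)/2}$. Starting from $(1+z/N)^N$ and letting $N\to\infty$, Hurwitz's theorem shows that all zeros of $\Phi$ are real, and hence negative.

The function $\Phi$ has order zero, so $\Phi(z)=\prod_i(1+\alpha_iz)$ with $\alpha_i>0$. The coefficient of $z$ gives $\sum_i\alpha_i=1$. The coefficient of $z^k$, multiplied by $k!$, is the probability that $k$ samples are distinct.
\end{proof}

\begin{definition}[Labelling]
A \emph{labelling} $\lambda$ assigns a positive integer $\lambda(v,e)$ to each vertex $v$ and each site $e\ni v$. Its \emph{weight} is $\alpha(\lambda)=\prod_{v,e}\alpha_{\lambda(v,e)}$. A colouring is \emph{compatible} with $\lambda$ at $v$ if no two sites at $v$ have both the same colour and the same label. The \emph{split graph} $H_\lambda$ is obtained from $H$ by replacing each vertex with one copy for every label used at it.
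\end{definition}

For finite $H$, give probability $\alpha(\lambda)/Z(H)$ to every pair $(\sigma,\lambda)$ that is compatible at all vertices. Suppose that $k_a$ sites at $v$ have colour $a$. By Lemma~\ref{lem:labels}, the labels at $v$ that are compatible with $\sigma$ have total weight $\prod_ax^{k_a(k_a-1)/2}$. Hence the marginal distribution of $\sigma$ is $\pi$. The two conditional distributions are as follows.

\begin{itemize}
\item Given $\sigma$, the labels at different vertices are independent. At one vertex, the labels of different colour classes are independent. Within a class they are samples from $\alpha$ conditioned to be distinct.
\item Given $\lambda$, the colouring is a uniformly random proper edge colouring of $H_\lambda$.
\end{itemize}

We extend $\pi_{\mathcal B}$ in the same way, with labels at the vertices that meet $R$ and with the colours outside $R$ held fixed.

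For distinct colours $a,b$, an \emph{$ab$-chain} is a component of the subgraph of $H_\lambda$ formed by the sites coloured $a$ or $b$. It is a path or an even cycle of $H_\lambda$, although it may visit a vertex of $H$ more than once. To \emph{switch} a chain is to exchange $a$ and $b$ on it. Switching a chain that lies inside $R$ leaves the probability of $(\sigma,\lambda)$ unchanged, and it does not alter the collection of $ab$-chains. By symmetry we usually take $\{a,b\}=\{1,2\}$ and simply say \emph{chain}.

\section{Exponential decay of chain lengths}

Let $x>0$ and $\theta=1-x^{d-1}$. Fix a colouring $\sigma$ and draw the labels from their conditional distribution. We \emph{follow} a chain from a site in one of its two directions, revealing all labels at a vertex when we arrive there. We stop when the chain ends, closes up or leaves $R$. A vertex is \emph{fresh} if its labels had not been revealed before we arrived.

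\begin{lemma}\label{lem:fresh}
Whatever $\sigma$ is, and whichever vertices have had their labels revealed earlier, the chain continues through at least $k$ fresh vertices with probability at most $\theta^k$.
\end{lemma}

\begin{proof}
The labels at distinct vertices are independent. It is therefore enough to show that the chain continues through a single fresh vertex $v$ with probability at most $\theta$.

Suppose that we arrive along a site $e$ of colour $1$. Let $B$ be the set of labels of the sites of colour $2$ at $v$, and let $j=|B|\leq d-1$. The chain continues exactly when $\lambda(v,e)\in B$, and $\lambda(v,e)$ is independent of $B$.

Put $b_i=\Pr[i\in B]$. The probability of each possible value of $B$ is proportional to $\prod_{i\in B}\alpha_i$. Exchanging two labels shows that $b_i$ is a non-decreasing function of $\alpha_i$.

Suppose that $j'$ other sites at $v$ have colour $1$, and let $A$ be a set of $j'$ samples from $\alpha$ conditioned to be distinct. Then $\Pr[\lambda(v,e)=i]$ is proportional to $\alpha_i\Pr[i\notin A]$. By the same exchange, $\Pr[i\notin A]$ is a non-increasing function of $\alpha_i$. Chebyshev's association inequality gives
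$$
\Pr[\lambda(v,e)\in B]\leq\sum_i\alpha_ib_i=1-\frac{x^{(j+1)j/2}}{x^{j(j-1)/2}}=1-x^j\leq\theta .
$$
The first equality holds because $\sum_i\alpha_ib_i$ is the probability that one more independent sample falls in $B$.
\end{proof}

\section{Colour mixing}

\begin{proof}[Proof of Theorems~\ref{thm:kagome} and~\ref{thm:positive}]
Let $S\subseteq R$ and $r=\dist(S,E\setminus R)$, and let $\tau$ exchange the colours $1$ and $2$. A chain that joins a site of $S$ to a site outside $R$ continues through at least $r$ distinct vertices of $H$. Apply Lemma~\ref{lem:fresh} to each site of $S$ and each direction. With probability at least $1-2|S|\theta^r$, every chain that meets $S$ lies inside $R$.

On this event, switch all chains that meet $S$. This operation is an involution of the event, it preserves probabilities, and it acts on the colours in $S$ as $\tau$. Therefore
\begin{equation}\label{eq:transposition}
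\dtv(\pi_{\mathcal B,S},\tau\pi_{\mathcal B,S})\leq2|S|\theta^r .
\end{equation}
The same holds for every transposition. Each permutation is a product of at most $q-1$ transpositions, so the triangle inequality gives colour mixing.

The marginal of a Gibbs distribution on $S$ is an average of distributions $\pi_{\mathcal B,S}$. Letting $R$ increase to $E$ shows that this marginal is invariant under every permutation.

Take $S=\{e\}$ in (\ref{eq:transposition}). The probabilities of any two colours at $e$ differ by at most $2\theta^r$, so each is within $2\theta^r$ of $1/q$. For $f\neq e$, choose $R$ to be the set of sites at distance less than $\dist(e,f)$ from $e$, and condition on the colours outside $R$. This gives the bound on $\Pr[\sigma_e=\sigma_f]$, which is trivial for $f=e$.

Finally, a colour observable satisfies
\begin{equation}\label{eq:average}
F=\frac1{q!}\sum_\rho(F-F\circ\rho).
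\end{equation}
Let $R$ be the set of sites at distance less than $r$ from $S$. By colour mixing, the expectation of $F$ under any $\pi_{\mathcal B}$ has absolute value at most $4(q-1)|S|\theta^r\|F\|_\infty$. Since $G$ is a function of $\mathcal B$, the last bound follows.
\end{proof}

\section{Vizing's number of colours}

In this section $H$ is finite and $q\geq d+1$. We work at $x=0$ until the end of each proof, where we pass to $x>0$ by conditioning on the labelling. At $x=0$ we have $H_\lambda=H$, and the chains are the usual Kempe chains. We write $e\sim f$ for the event that the sites $e$ and $f$ lie on the same $12$-chain.

\subsection{A local identity}

Put $s_e=\one[\sigma_e=1]-\one[\sigma_e=2]$. By colour symmetry,
\begin{equation}\label{eq:spin}
\Pr[\sigma_e=\sigma_f]-\frac1q=\frac{q-1}2\,\E[s_es_f].
\end{equation}
For a site $f\ni v$, let $t_{f,v}=s_f$ if $f$ lies on a chain that ends at $v$, and let $t_{f,v}=0$ otherwise. Different chains can be switched independently. Hence only the event $e\sim f$ contributes to $\E[s_es_f]$ and to $\E[s_et_{f,v}]$.

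\begin{lemma}\label{lem:identity}
For every site $e$, every vertex $v$ and every site $f\ni v$,
$$
(q-d_v)\,\E[s_es_f]=q\,\E[s_et_{f,v}]-\sum_{g\ni v}\E[s_et_{g,v}].
$$
\end{lemma}

\begin{proof}
Let $g\neq f$ be another site at $v$, and put
$$
J_{f,g}=\one[\sigma_f=1,\sigma_g=2]-\one[\sigma_f=2,\sigma_g=1].
$$
Let $p_1$, $p_2$ and $p_3$ be the probabilities that $(\sigma_e,\sigma_f,\sigma_g)$ equals $(1,1,2)$, $(1,2,1)$ and $(1,2,3)$, respectively. Colour symmetry and the constraint $\sigma_f\neq\sigma_g$ give
\begin{align*}
\E[s_eJ_{f,g}]&=2(p_1-p_2),\\
\E[s_es_f]&=2\bigl((q-1)p_1-p_2-(q-2)p_3\bigr),\\
\E[s_es_g]&=2\bigl((q-1)p_2-p_1-(q-2)p_3\bigr).
\end{align*}
Consequently $q\,\E[s_eJ_{f,g}]=\E[s_e(s_f-s_g)]$.

A chain that contains $f$ either ends at $v$ or continues along exactly one other site at $v$. Thus $s_f=t_{f,v}+\sum_{g\neq f}J_{f,g}$, and it follows that
$$
q\,\E[s_es_f]=q\,\E[s_et_{f,v}]+d_v\,\E[s_es_f]-\sum_{g\ni v}\E[s_es_g].
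$$
If both colours $1$ and $2$ occur at $v$, their contributions to $\sum_{g\ni v}s_g$ cancel. Otherwise $s_g=t_{g,v}$ for all $g\ni v$. In both cases $\sum_{g\ni v}s_g=\sum_{g\ni v}t_{g,v}$, which proves the lemma.
\end{proof}

The identity expresses correlations through the ends of chains, and a chain has at most two ends. This is all that part (a) needs.

\begin{proof}[Proof of Theorem~\ref{thm:vizing}(a)]
Let $x=0$ and fix $e$. Let $p(f,v)$ be the probability that $e\sim f$ and that their chain ends at the vertex $v\in f$. Then $|\E[s_et_{f,v}]|\leq p(f,v)$. The site $e$ lies on a chain with probability $2/q$, so $\sum_{f,v}p(f,v)\leq4/q$. Lemma~\ref{lem:identity} gives
$$
(q-d)\,|\E[s_es_f]|\leq(q-1)\,p(f,v)+\sum_{g\ni v,\ g\neq f}p(g,v).
$$
Sum over all pairs $(f,v)$ with $v\in f$. Each site occurs twice on the left, and so
$$
2(q-d)\sum_f|\E[s_es_f]|\leq(q+d-2)\cdot\frac4q .
$$
Now use (\ref{eq:spin}). For $x>0$, apply this result to $H_\lambda$, which has the same sites and maximum degree at most $d$, and average over $\lambda$.
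\end{proof}

\subsection{Exponential decay}

From here on $H$ is bipartite. The colours alternate along a chain, so the signs in Lemma~\ref{lem:identity} are now determined by the bipartition.

\begin{lemma}\label{lem:leaf}
Let $x=0$, and let $u$ be a vertex of degree one with site $e$. Let $T_r$ be the probability that $\sigma_e\in\{1,2\}$ and that the chain starting at $u$ ends at distance greater than $r$ from $u$ in $H$. Then $T_r\leq(2/q)\kappa^r$ for all $r\geq0$.
\end{lemma}

\begin{proof}
Let $V_j$ be the set of vertices at distance $j$ from $u$. For $v\neq u$, define $p(f,v)$ as in the previous proof and put $p(v)=\sum_{f\ni v}p(f,v)$. Then $T_r-T_{r+1}=\sum_{v\in V_{r+1}}p(v)$.

Orient the chain away from $u$. A site on it has the same colour as $e$ exactly when it is traversed towards a vertex at odd distance from $u$. This has two consequences. First,
$$
\E[s_et_{f,v}]=(-1)^rp(f,v)\qquad\text{for }v\in V_{r+1}.
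$$
Second, let $E_r$ be the set of sites that join $V_r$ to $V_{r+1}$. If the chain traverses $f\in E_r$ outwards then $s_es_f=(-1)^r$, and if it traverses $f$ inwards then $s_es_f=-(-1)^r$. The number of outward traversals minus the number of inward ones is $1$ if the chain ends beyond $V_r$, and $0$ otherwise. Hence
$$
T_r=(-1)^r\sum_{f\in E_r}\E[s_es_f].
$$

Apply Lemma~\ref{lem:identity} to each $f\in E_r$ at its endpoint in $V_{r+1}$. Every $v\in V_{r+1}$ meets at least one site of $E_r$, so
\begin{align*}
T_r&=\sum_{v\in V_{r+1}}\frac1{q-d_v}\sum_{f\in E_r,\ f\ni v}\bigl(q\,p(f,v)-p(v)\bigr)\\
&\leq\frac{q-1}{q-d}\sum_{v\in V_{r+1}}p(v)=\frac{q-1}{q-d}\,(T_r-T_{r+1}).
\end{align*}
This rearranges to $T_{r+1}\leq\kappa T_r$, and $T_0=2/q$.
\end{proof}

Lemma~\ref{lem:leaf} controls only the end of a chain. To control the whole chain we create new ends. To \emph{cut} a site $f=vw$ is to replace it with two sites $f'=vv'$ and $f''=ww'$, where $v'$ and $w'$ are new vertices. Call the resulting graph $H_f$. The colourings of $H$ correspond to the colourings of $H_f$ in which $f'$ and $f''$ have equal colours. So for any graph $H$ and any $x$ for which $Z(H_f)>0$,
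\begin{equation}\label{eq:cut}
Z(H)=Z(H_f)\,\Pr\nolimits_{H_f}[\sigma_{f'}=\sigma_{f''}].
\end{equation}

\begin{lemma}\label{lem:connect}
For every $x\in[0,1)$ and all distinct sites $e,f$, we have $\Pr[e\sim f]\leq4q\,\kappa^{\dist(e,f)}$.
\end{lemma}

\begin{proof}
Let $x=0$. The graph $H_f$ is bipartite, with $v'$ and $w'$ in opposite classes. A chain from $v'$ to $w'$ has an odd number of sites, so it gives $f'$ and $f''$ the same colour. (This is the parity argument in K\H onig's edge-colouring theorem.) Thus $\E_{H_f}[s_{f'}s_{f''}]\geq0$, and (\ref{eq:spin}) and (\ref{eq:cut}) give $Z(H_f)\leq qZ(H)$.

Let $H'$ be obtained by cutting both $e$ and $f$, so that $Z(H')\leq q^2Z(H)$. Put $r=\dist(e,f)$. A colouring of $H$ with $e\sim f$ gives a colouring of $H'$ in which a chain runs from one of the two new vertices of $e$ to a new vertex of $f$. These vertices are at distance greater than $r$ in $H'$. By Lemma~\ref{lem:leaf},
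$$
\Pr\nolimits_H[e\sim f]\leq q^2\cdot2\cdot\frac2q\,\kappa^r .
$$
For $x>0$, apply this to $H_\lambda$. Splitting vertices preserves bipartiteness and does not decrease the distance between sites.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vizing}(b)]
Let $\tau$ exchange the colours $1$ and $2$, and let $F_0$ be any function of the colours in $S$. Switching all chains that meet $S$ is a probability-preserving involution that acts on $S$ as $\tau$. It changes $G$ only if some chain meets both $S$ and $S'$. By Lemma~\ref{lem:connect},
$$
|\E[(F_0-F_0\circ\tau)G]|\leq2\|F_0\|_\infty\|G\|_\infty\cdot4q|S||S'|\kappa^{\dist(S,S')}.
$$
The same holds for every transposition. For each permutation $\rho$, the function $F-F\circ\rho$ is a telescoping sum of at most $q-1$ such differences, each with $\|F_0\|_\infty=\|F\|_\infty$. Now use (\ref{eq:average}).
\end{proof}

\section{Trees and graphs of large girth}

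\begin{proof}[Proof of Corollary~\ref{cor:trees}]
(a) Let $U$ be a finite connected set of vertices, and let $S$ be the set of sites that meet $U$. Let $R$ consist of the sites at distance less than $r$ from $S$, and fix a boundary colouring $\mathcal B$. For each $f\in S$ with only one endpoint in $U$, consider the subtree formed by $f$ and everything beyond it. Let $\mu_f$ be the distribution of $\sigma_f$ in the model on this subtree, with boundary colouring $\mathcal B$.

The probability $\pi_{\mathcal B,S}(\sigma)$ is proportional to the weight of the pairs at the vertices of $U$, multiplied by $\prod_f\mu_f(\sigma_f)$. By (\ref{eq:transposition}), each $\mu_f$ tends to the uniform distribution as $r\to\infty$, uniformly in $\mathcal B$. So all Gibbs distributions have the same marginal on $S$. Such sets $S$ exhaust $E$.

(b) Cut the sites one at a time. When $f$ is cut, the sites $f'$ and $f''$ are at distance at least $\ell$. The probability in (\ref{eq:cut}) is then within $\epsilon$ of $1/q$. For $x>0$ this follows from Theorem~\ref{thm:positive}. In the bipartite case it follows from (\ref{eq:spin}) and Lemma~\ref{lem:leaf}, applied to the split graph.

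Each cut therefore increases $\log Z$ by $\log q$, up to an error of at most $2q\epsilon$. After all sites have been cut, the graph is a disjoint union of stars, one for each $v\in V$.
\end{proof}

\section{Rapid mixing}

We prove Theorem~\ref{thm:glauber} by comparing the switching of a chain with a sequence of single-site updates. Since Lemma~\ref{lem:fresh} holds for every colouring, it bounds the congestion in the worst case. In this section $H$ is finite, $x>0$, and $C$ denotes constants that depend only on $d$, $q$ and $x$. Let $\omega^e$ be the colouring $\omega$ with the colours $1$ and $2$ exchanged at $e$, and let $\sigma^\gamma$ be $\sigma$ with the chain $\gamma$ switched.

For a vertex $v$, let $K_v$ consist of $v$ and all vertices of $H$ visited by the chains that contain a site at $v$.

\begin{lemma}\label{lem:moment}
For every colouring $\omega$ and every vertex $v$,
$$
\E\Bigl[\,\sum_{u\in K_v}(|K_u|+|K_v|)\ \Big|\ \sigma=\omega\Bigr]\leq C .
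$$
\end{lemma}

\begin{proof}
We find $K_v$ by following at most $d$ chains, in two directions each. By Lemma~\ref{lem:fresh}, the number of fresh vertices met in each direction has a geometric tail, whatever was revealed before. So $\E[|K_v|^2\mid\omega]\leq C$.

This exploration reveals labels only at vertices of $K_v$. Given its outcome, the same argument shows that the conditional expectation of $|K_u|$ is at most $|K_v|+C$ for every $u$. Summing over $u\in K_v$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:compare}
For every function $F$ of the colouring,
$$
\E\sum_\gamma\bigl(F(\sigma)-F(\sigma^\gamma)\bigr)^2\leq C\sum_{\omega,e}\pi(\omega)\bigl(F(\omega)-F(\omega^e)\bigr)^2,
$$
where $\gamma$ ranges over the $12$-chains.
\end{lemma}

\begin{proof}
Order the sites consecutively along each chain, by a rule that depends only on $\lambda$ and on the set of sites coloured $1$ or $2$. Switch $\gamma$ one site at a time in this order, and apply the Cauchy--Schwarz inequality. The left side is then at most $\sum_{\omega,e}W(\omega,e)(F(\omega)-F(\omega^e))^2$, where
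$$
W(\omega,e)=\frac1{Z(H)}\sum_{\lambda\in\Lambda(\omega,e)}\alpha(\lambda)\,|\gamma| .
$$
Here $\Lambda(\omega,e)$ is the set of labellings for which the step from $\omega$ to $\omega^e$ occurs while some chain $\gamma$ of some compatible colouring $\sigma$ is being switched. Both $\gamma$ and $\sigma$ are determined by $(\omega,e,\lambda)$, because $\omega$ and $\sigma$ have the same set of sites coloured $1$ or $2$. We must show that $W(\omega,e)\leq C\pi(\omega)$.

Fix $\lambda\in\Lambda(\omega,e)$. Let $v\in e$ be the vertex at which $e$ follows its predecessor, or either endpoint if $e$ is the first site. If $\gamma$ is a cycle, let $u$ be the vertex between its last and first sites. Otherwise put $u=v$. Then $\omega$ is compatible with $\lambda$ at all vertices other than $u$ and $v$.

Replace the labels at $u$ and $v$ with any labels compatible with $\omega$, and call the result $\lambda'$. Break $\gamma$ at all its visits to $u$ and $v$. Each piece has an end at $u$ or $v$ and is contained in a chain of $(\omega,\lambda')$. If $u\neq v$, some piece joins $v$ to $u$. So in $(\omega,\lambda')$ we have
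$$
u\in K_v\qquad\text{and}\qquad|\gamma|\leq d\,(|K_u|+|K_v|).
$$

For fixed $u$ and $v$, the original labels at these vertices have total weight at most $1$. The replacement labels have total weight at least $x^{d(d-1)}$. Also $\alpha(\lambda')/Z(H)=\pi(\omega)\Pr[\lambda'\mid\omega]$. Summing over $u$ and $v$ gives
$$
W(\omega,e)\leq d\,x^{-d(d-1)}\,\pi(\omega)\sum_{v\in e}\E\Bigl[\,\sum_{u\in K_v}(|K_u|+|K_v|)\ \Big|\ \sigma=\omega\Bigr].
$$
Lemma~\ref{lem:moment} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
All norms and inner products are those of $L^2(\pi)$. Let $F$ be a colour observable. By (\ref{eq:average}) there is a transposition $\tau$ with $\|F\|\leq(q-1)\|F-F\circ\tau\|$. We may assume that $\tau$ exchanges $1$ and $2$.

Condition on $\lambda$ and on the positions of the colours other than $1$ and $2$. Each chain then takes its two possible colourings independently and uniformly, and $\tau$ switches all the chains. In particular, $F$ and $F\circ\tau$ have the same conditional distribution. Hence $\|F-F\circ\tau\|^2$ is at most four times the expected conditional variance of $F$. The Efron--Stein inequality gives
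$$
\|F-F\circ\tau\|^2\leq\E\sum_\gamma\bigl(F(\sigma)-F(\sigma^\gamma)\bigr)^2 .
$$

A site has at most $2d-2$ neighbours, so $P(\omega,\omega^e)\geq x^{2d-2}/(qn)$. Together with Lemma~\ref{lem:compare}, this yields
$$
\|F\|^2\leq Cn\,\langle F,(I-P)F\rangle .
$$
The matrix $P$ commutes with the colour permutations, so it maps colour observables to colour observables. It is also an average of orthogonal projections. Its eigenvalues on the space of colour observables therefore lie in $[0,1-1/(Cn)]$, and the theorem follows.
\end{proof}

\end{document}
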